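\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Anti-concentration bounds for the min--max of a Gaussian matrix under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the min--max of an $n\times p$ Gaussian matrix falls within $\varepsilon$ of a given level. For an arbitrary covariance, the available bound is proportional to $n\varepsilon$. We replace the factor $n$ by $\exp(C\sqrt{\log n\,\log\log n})$ when $p$ and $1/\varepsilon$ are at most polynomial in $n$. The only assumption besides bounded variances is a condition on each row separately, which holds at every positive level if the matrix is centered. We also construct matrices with non-degenerate rows for which a factor $\exp(c\sqrt{\log n})$ is necessary. Thus, unlike the maximum, the min--max satisfies no polylogarithmic anti-concentration inequality, and the worst-case factor is $\exp((\log n)^{1/2+o(1)})$. As a consequence, min--max statistics with polynomially many rows admit a Gaussian approximation without any restriction on the dependence between rows.
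\end{abstract}

\textit{AMS (2020):} 60G15, 60E15, 60F05, 62E17.

\section{Introduction}

Let $X=(X_{ij})$ be a matrix with $n$ rows and $p$ columns whose entries are jointly Gaussian, with variances at most one, and let
\[
T=\min_{i\le n}\max_{j\le p}X_{ij}.
\]
The covariance of $X$ is arbitrary and may be singular. We ask how large the ratio
\begin{equation}\label{eq:ratio}
\varepsilon^{-1}\,\P(|T-t|\le\varepsilon)
\end{equation}
can be when $n$ and $p$ are large. For one row with unit variances, it is $O(\sqrt{\log (2p)})$, by the inequalities of Nazarov \cite{Nazarov} and of Chernozhukov, Chetverikov and Kato \cite{CCK}. Related bounds are known for order statistics \cite{Giessing,Kozbur} and for maxima with degenerate variances \cite{Vijaykumar}. For several rows, a union bound gives $O(n\sqrt{\log(2p)})$. To our knowledge, no better dependence on $n$ has been obtained when the dependence between rows is unrestricted. A polynomial loss is also present in the comparison bounds of Peccati and Turchi \cite{PT}, in the form of a factor $n^{2/3}$.

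The question comes from inference in partially identified models. There, $j$ labels a moment inequality and $i$ a value of a nuisance parameter that is profiled out \cite{BBC,BCS}. Neighbouring parameter values produce almost identical rows, so the full covariance matrix cannot be assumed well conditioned. Belloni, Bugni and Chernozhukov \cite{BBC} couple the test statistic with a Gaussian min--max. To turn this coupling into size control, they need a bound on \eqref{eq:ratio}. As none was available, they impose a growth condition on this ratio, taken polylogarithmic in their examples, and propose to estimate it from the data.

Some assumption is unavoidable. If the rows are $(t+Y_i,t-Y_i)$ with independent standard Gaussian $Y_i$, then $T=t+\min_i|Y_i|$, and \eqref{eq:ratio} is of order $n$ for $\varepsilon=1/n$. In this example the average of each row is deterministic and equal to $t$. Our assumption, condition \eqref{eq:H} below, quantifies the absence of such averages at or above the level $t$. It involves one row at a time, and it is automatic for centered matrices at positive levels.

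Under this condition we determine the worst-case size of \eqref{eq:ratio}, up to a factor $\sqrt{\log\log n}$ in the exponent. First, the ratio is at most $\exp(C\sqrt{\log n\,\log\log n})$ when $p$ and $1/\varepsilon$ are polynomial in $n$. Second, it can be as large as $\exp(c\sqrt{\log n})$, even for centered matrices whose rows have correlation matrices with eigenvalues at least $(\log n)^{-3}$. A polylogarithmic bound is therefore false in general. Third, the upper bound is small enough to give a Gaussian approximation at a polynomial rate when the number of rows is any fixed power of the sample size.

The upper bound is proved by separating the points at which many columns of a row are nearly tied from the remaining ones. For the near-ties, we restrict the row to a random sphere of low dimension and estimate the volume of the approximate subdifferential of a convex function. This uses Minty's parametrization \cite{Minty} and the argument behind the Br{\o}ndsted--Rockafellar lemma \cite{BR}. The estimate is related to bounds on singular sets of convex functions \cite{AAC} and on faces of low codimension of polytopes in Gaussian space \cite{FKLZ}. At the remaining points, a random rotation makes the optimal row decrease steadily with a probability that we can bound from below. Such a descent crosses a given level only once, whatever the number of rows. Counting crossings along a Gaussian rotation is the method used by Kane \cite{Kane} for polynomial threshold functions. The lower bound is a multiscale construction in the spirit of Besicovitch and Nikodym sets.

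Section~\ref{sec:prelim} fixes the notation and the condition on the rows. Section~\ref{sec:main} gives the decomposition and states the results, Section~\ref{sec:proofs} contains their proofs, and Section~\ref{sec:conclusion} lists what remains open. Two technical lemmas and the proof of the Gaussian approximation are in the Supplementary material.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line. We write $|\cdot|$ for the Euclidean norm, $P_E$ for the orthogonal projection onto a subspace $E$, and $\omega_k$ for the volume of the unit ball of $\R^k$.

\subsection{Gaussian matrices and the condition on the rows}

We represent the matrix as $X_{ij}=\mu_{ij}+\langle Z,v_{ij}\rangle$, where $Z$ is a standard Gaussian vector in some $\R^d$ and $|v_{ij}|\le1$. For $x\in\R^d$, set
\[
f_i(x)=\max_{j\le p}\bigl(\mu_{ij}+\langle x,v_{ij}\rangle\bigr),\qquad f(x)=\min_{i\le n}f_i(x),
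\]
so that $T=f(Z)$. Given $t\in\R$ and $\kappa\ge1$, we consider the condition
\begin{equation}\label{eq:H}\tag{H}
\sum_j\pi_j\mu_{ij}\le t-\frac1\kappa+\kappa\,\Bigl|\sum_j\pi_jv_{ij}\Bigr|
\quad\text{for every $i$ and every probability vector $\pi$.}
\end{equation}
The norm on the right is the standard deviation of $\sum_j\pi_jX_{ij}$. Here are two cases in which \eqref{eq:H} holds.
\begin{enumerate}
\item[(a)] All means are nonpositive and $t>0$. Then $\kappa=\max(1,1/t)$ works for every covariance. The discard resampling statistic of \cite{BBC} is, given the data, a centered Gaussian min--max, so its finite discretizations are of this type.
\item[(b)] All means are at most $t+b$ with $b\ge0$, and the covariance matrix of each row has eigenvalues at least $\lambda>0$. The standard deviation above is then at least $\sqrt{\lambda/p}$, and $\kappa=(b+1)\sqrt{p/\lambda}$ works. If $b=0$, then $\kappa=(p/\lambda)^{1/4}$ suffices.
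\end{enumerate}

We use two standard Gaussian facts. If $\chi_l$ is the norm of a standard Gaussian vector in $\R^l$, then $\E e^{\chi_l^2/4}=2^{l/2}$, and hence
\begin{equation}\label{eq:chi}
\P(\chi_l>u)\le2^{l/2}e^{-u^2/4},\qquad u\ge0.
\end{equation}
If $H$ is a $k\times k$ matrix with independent standard Gaussian entries, then
\begin{equation}\label{eq:det}
\E|\det H|=\prod_{l=1}^k\E\chi_l\ge\frac12 .
\end{equation}

\subsection{Active columns and corners}

Let $r,\eta>0$ and let $k\ge1$ be an integer. The columns of row $i$ that are \emph{active} at $x$ are the elements of
\[
S_i(x)=\{j:\ \mu_{ij}+\langle x,v_{ij}\rangle\ge f_i(x)-r\}.
\]
The \emph{corner set} $\mathcal C_i=\mathcal C_i(k,r,\eta)$ consists of the points $x$ for which there are $j_0,\dots,j_k\in S_i(x)$ with
\begin{equation}\label{eq:corner}
\dist\bigl(v_{ij_l},\operatorname{span}(v_{ij_0},\dots,v_{ij_{l-1}})\bigr)>\eta,\qquad l=1,\dots,k.
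\end{equation}
These indices are distinct, so $\mathcal C_i$ is empty when $k\ge p$.

Suppose that $x\notin\mathcal C_i$. Start with any active column, and add active columns as long as \eqref{eq:corner} can be satisfied. The process stops with at most $k$ columns. Hence there is a subspace $E$, spanned by at most $k$ of the vectors $v_{i1},\dots,v_{ip}$, such that
\begin{equation}\label{eq:E}
|v_{ij}-P_Ev_{ij}|\le\eta\qquad\text{for all }j\in S_i(x).
\end{equation}

\section{Main results}\label{sec:main}

With $\mathcal C=\bigcup_i\mathcal C_i$, we start from the decomposition
\begin{equation}\label{eq:decomposition}
\P(t<T\le t+\varepsilon)\le\sum_{i=1}^n\P(Z\in\mathcal C_i)+\P(t<T\le t+\varepsilon,\ Z\notin\mathcal C).
\end{equation}
We call the two terms the corner contribution and the regular contribution. The first is small if $r$ is small. The estimate holds for all means, and its dependence on $p$ is only logarithmic, although about $p^{k+1}$ tuples of columns can form a corner.

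\begin{proposition}[Corner contribution]\label{prop:corner}
There is an absolute constant $C_1\ge1$ such that, for all $i$, $k$, $r$ and $\eta$,
\[
\P(Z\in\mathcal C_i)\le\Bigl(\frac{C_1k\sqrt{k+\log p}\,\sqrt r}{\eta}\Bigr)^{k}.
\]
\end{proposition}

For the second term, given $\varepsilon\in(0,1/2]$, $\kappa\ge1$ and $k\ge1$, we put
\begin{equation}\label{eq:parameters}
A=\log\frac{4np}{\varepsilon},\qquad L=4\sqrt{kA},\qquad m=\frac1{4\kappa(\kappa+L)},\qquad\eta=\frac m{4L}.
\end{equation}
Note that $A\ge2$ and $L\ge5$.

\begin{proposition}[Regular contribution]\label{prop:regular}
Assume \eqref{eq:H}. With the parameters \eqref{eq:parameters} and any $r\in(0,m/4]$,
\[
\P(t<T\le t+\varepsilon,\ Z\notin\mathcal C)\le\varepsilon+\frac{768\,L}{mr}\Bigl(\frac{3\sqrt k}{m}\Bigr)^k\varepsilon .
\]
\end{proposition}

Choosing $r$ and $k$ in these two estimates gives the upper bound.

\begin{theorem}[Upper bound]\label{thm:upper}
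Let $X$ be an $n\times p$ Gaussian matrix with variances at most one that satisfies \eqref{eq:H}. Let $\varepsilon\in(0,1/2]$ and $D=\kappa\log(4np/\varepsilon)$. Then
\begin{equation}\label{eq:upper}
\P(|T-t|\le\varepsilon)\le\varepsilon\,D^{C}\exp\Bigl(C\sqrt{\log(n/\varepsilon)\,\log D}\Bigr),
\end{equation}
and
\begin{equation}\label{eq:upper2}
\P(|T-t|\le\varepsilon)\le\varepsilon\,(pD)^{Cp}.
\end{equation}
\end{theorem}

The exponent in \eqref{eq:upper} comes from a balance between two costs. Excluding corners in all $n$ rows forces $r$ to be of order $(\varepsilon/n)^{2/k}$, up to powers of $D$. Finding a direction in which all active columns decrease costs a factor $D^{Ck}$. The product of these costs is smallest when $k^2$ is of order $\log(n/\varepsilon)/\log D$.

By \eqref{eq:upper2}, the dependence on $n$ is polylogarithmic when $p$ is bounded. The next theorem shows that this fails when $p$ is of order $\sqrt{\log n}$.

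\begin{theorem}[Lower bound]\label{thm:lower}
For every integer $J\ge1$, there is a centered Gaussian matrix with unit variances, $p=J+1$ columns and at most $e^{CJ^2}$ rows, such that the covariance matrix of each row has eigenvalues at least $cJ^{-6}$ and
\[
\P\bigl(|T|\le6J\cdot16^{-J}\bigr)\ge c\,10^{-J}.
\]
This matrix satisfies \eqref{eq:H} with $t=0$ and $\kappa=CJ^2$.
\end{theorem}

Adding a constant to all entries moves this example to any other level. To compare the two theorems, let $\mathcal A(n)$ be the supremum of \eqref{eq:ratio} over $\varepsilon\ge1/n$, $t\in\R$, $p\le n$, and all $n\times p$ Gaussian matrices with variances at most one that satisfy \eqref{eq:H} with $\kappa\le\log n$.

\begin{corollary}[Worst-case order]\label{cor:order}
For all sufficiently large $n$,
\[
\exp\bigl(c\sqrt{\log n}\bigr)\le\mathcal A(n)\le\exp\bigl(C\sqrt{\log n\,\log\log n}\bigr).
\]
\end{corollary}

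Finally, we give the consequence for sums of independent matrices. For a matrix $z$, write $T(z)=\min_i\max_jz_{ij}$.

\begin{corollary}[Gaussian approximation]\label{cor:clt}
Let $\xi_1,\dots,\xi_N$ be independent centered $n\times p$ random matrices with entries bounded in absolute value by $b$, and let $S=\mu+N^{-1/2}\sum_l\xi_l$ for a deterministic matrix $\mu$. Let $X$ be Gaussian with the same mean and covariance as $S$. Assume that $X$ has variances at most one and satisfies \eqref{eq:H}. If $n\le N^{O(1)}$ and $\max(b,\kappa,\log p)\le N^{o(1)}$, then
\[
\bigl|\P(T(S)\le t)-\P(T(X)\le t)\bigr|\le N^{-1/8+o(1)}.
\]
When $\mu=0$, this holds for every covariance with variances at most one, uniformly over $t\ge t_0$, for any fixed $t_0>0$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:corner}}

We drop the index $i$. We construct a random convex function on a ball of $\R^k$, and bound the expected volume of its approximate subdifferential from above and from below.

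\paragraph{Step 1: restriction to a random sphere.}
Let $G$ be a $d\times(k+1)$ matrix with independent standard Gaussian entries. For $s$ in $B=\{s\in\R^k:|s|\le1/2\}$, set
\[
u(s)=\bigl(\sqrt{1-|s|^2},\,s\bigr),\qquad x(s)=Gu(s).
\]
Each $x(s)$ is a standard Gaussian vector. The columns of the Jacobian matrix $u'(s)$ are orthogonal to $u(s)$, and
\[
I\preceq u'(s)^\top u'(s)=I+\frac{ss^\top}{1-|s|^2}\preceq\frac43I .
\]
We can therefore write $u'(s)=O_sQ_s$, where $Q_s$ is symmetric with $\det Q_s\ge1$, and the columns of $O_s$ are orthonormal and orthogonal to $u(s)$. For fixed $s$, the $d\times k$ matrix $GO_s$ has independent standard Gaussian entries and is independent of $x(s)$.

Let $\Lambda=1+\max_j|G^\top v_j|$, and define on $B$
\[
y_j(s)=\mu_j+\langle x(s),v_j\rangle+\Lambda|s|^2,\qquad F(s)=\max_jy_j(s).
\]
The Hessian of $\sqrt{1-|s|^2}$ has operator norm at most $(4/3)^{3/2}<2$ on $B$. Hence each $y_j$ is convex, and so is $F$. Moreover,
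\begin{equation}\label{eq:gradient}
\nabla y_j(s)=Q_s(GO_s)^\top v_j+2\Lambda s,\qquad|\nabla y_j(s)|\le3\Lambda .
\end{equation}
Consider the set
\[
\Gamma=\bigl\{(s,\xi)\in B\times\R^k:\ |\xi|\le3\Lambda,\ \ F(s')\ge F(s)+\langle\xi,s'-s\rangle-r\ \text{ for all }s'\in B\bigr\}.
\]
Since $3\Lambda+1/2\le4\Lambda$, Lemma~\ref{lem:subgradient} gives
\begin{equation}\label{eq:volume-upper}
\operatorname{vol}_{2k}(\Gamma)\le\omega_k^2\,(4\Lambda\sqrt r)^k .
\end{equation}

\paragraph{Step 2: the sections of $\Gamma$ above corners.}
Fix $s\in B$. If $j$ is active at $x(s)$, then $y_j(s)\ge F(s)-r$. By convexity of $y_j$,
\[
F(s')\ge y_j(s')\ge F(s)-r+\langle\nabla y_j(s),s'-s\rangle,\qquad s'\in B.
\]
Thus $\nabla y_j(s)$ belongs to the section $\Gamma_s=\{\xi:(s,\xi)\in\Gamma\}$, which is convex.

Suppose that $x(s)$ lies in the corner set. Let $(j_0,\dots,j_k)$ be the lexicographically first tuple of active columns satisfying \eqref{eq:corner}, and let $V$ be the $d\times k$ matrix with columns $v_{j_l}-v_{j_0}$, $l=1,\dots,k$. The matrix $V$ is a function of $x(s)$. The section $\Gamma_s$ contains the simplex with vertices $\nabla y_{j_0}(s),\dots,\nabla y_{j_k}(s)$, so \eqref{eq:gradient} yields
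\[
\operatorname{vol}_k(\Gamma_s)\ge\frac1{k!}\,\bigl|\det\bigl((GO_s)^\top V\bigr)\bigr| .
\]
By \eqref{eq:corner}, each column of $V$ is at distance greater than $\eta$ from the span of the preceding columns. So $V=O'U$, where $O'$ has orthonormal columns and $U$ is triangular with diagonal entries greater than $\eta$. Given $x(s)$, the matrix $(GO_s)^\top O'$ has independent standard Gaussian entries. By \eqref{eq:det},
\[
\E\operatorname{vol}_k(\Gamma_s)\ge\frac{\eta^k}{2\,k!}\,\P(Z\in\mathcal C_i).
\]

\paragraph{Step 3: comparison of the two bounds.}
Integrate the last inequality over $B$, whose volume is $2^{-k}\omega_k$, and compare with \eqref{eq:volume-upper}. Since $\omega_k\le2^k$ and $k!\le k^k$,
\[
\P(Z\in\mathcal C_i)\le2\,k!\,\omega_k\Bigl(\frac{8\sqrt r}\eta\Bigr)^k\E\Lambda^k\le\Bigl(\frac{32k\sqrt r}{\eta}\Bigr)^k\E\Lambda^k .
\]
By \eqref{eq:chi} and a union bound, $(\Lambda-1)^2$ is stochastically dominated by $4\log p+2(k+1)+4\zeta$, where $\zeta$ is a standard exponential variable. Hence $(\E\Lambda^k)^{1/k}\le C\sqrt{k+\log p}$, which proves the proposition. \hfill$\square$

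\subsection{Proof of Proposition \ref{prop:regular}}

We show that, from a typical point outside $\mathcal C$, the function $f$ decreases at a definite rate along a random rotation with a definite probability. Lemma~\ref{lem:rotation} then concludes.

\paragraph{Step 1: removal of an exceptional set.}
Let $\mathcal G$ be the set of $x\in\R^d$ such that
\begin{equation}\label{eq:good}
|P_Ex|\le L,\qquad|\langle x,v_{ij}-P_Ev_{ij}\rangle|\le L\,|v_{ij}-P_Ev_{ij}|
\end{equation}
for all $i$, all $j$, and all subspaces $E$ spanned by $k$ vectors of row $i$, repetitions being allowed. There are at most $2np^{k+1}$ inequalities in \eqref{eq:good}. By \eqref{eq:chi},
\begin{equation}\label{eq:good-prob}
\P(Z\notin\mathcal G)\le2np^{k+1}\,2^{k/2}\Bigl(\frac{\varepsilon}{4np}\Bigr)^{4k}\le\varepsilon .
\end{equation}
Taking $E=\operatorname{span}(v_{ij})$ shows that $|\langle x,v_{ij}\rangle|\le L$ on $\mathcal G$.

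In Steps 2 and 3, we fix $x\in\mathcal G\setminus\mathcal C$ with $f(x)>t$, and a row $i$ with $f_i(x)=f(x)$. We write $\mu_j$, $v_j$ and $S$ for $\mu_{ij}$, $v_{ij}$ and $S_i(x)$, and we let $E$ be as in \eqref{eq:E}.

\paragraph{Step 2: a common direction of descent.}
Let $\pi$ be a probability vector supported on $S$, and let $w=\sum_j\pi_jv_j$. Averaging the inequalities that define $S$ gives $\sum_j\pi_j\mu_j+\langle x,w\rangle>t-r$. Using \eqref{eq:H}, then \eqref{eq:E} and \eqref{eq:good}, we obtain
\[
\frac1\kappa-r<\kappa|w|+\langle x,w\rangle\le(\kappa+L)\bigl(|P_Ew|+\eta\bigr).
\]
Since $r\le1/(2\kappa)$ and $\eta\le m$, it follows that $|P_Ew|\ge2m-\eta\ge m$. The convex hull of $\{P_Ev_j:j\in S\}$ is therefore at distance at least $m$ from the origin. Normalizing its point nearest to the origin, we get a unit vector $e\in E$ with
\begin{equation}\label{eq:margin}
\langle e,v_j\rangle\ge m\qquad\text{for all }j\in S.
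\end{equation}

\paragraph{Step 3: a random direction is often a direction of descent.}
Let $Z'$ be a standard Gaussian vector independent of $Z$. Consider the independent events
\[
\mathcal E_1=\{|P_EZ'+e|\le m/2\},\qquad
\mathcal E_2=\{|\langle Z',v_j-P_Ev_j\rangle|\le L|v_j-P_Ev_j|\ \text{ for all }j\le p\}.
\]
Let $l=\dim E\le k$. The ball of $E$ with center $-e$ and radius $m/2$ contains a cube of side $m/\sqrt l$, on which the Gaussian density is at least $(2\pi)^{-l/2}\exp(-2)$. Also $\P(\mathcal E_2)\ge1-2p\exp(-L^2/2)\ge1/2$. Hence
\begin{equation}\label{eq:q}
\P(\mathcal E_1\cap\mathcal E_2)\ge q:=\frac1{16}\Bigl(\frac m{3\sqrt k}\Bigr)^k .
\end{equation}
On $\mathcal E_1\cap\mathcal E_2$, we have $\langle Z',v_j\rangle\le2+L\le2L$ for every $j$. For $j\in S$, \eqref{eq:margin} and \eqref{eq:E} give
\[
\langle Z',v_j\rangle\le-m+\frac m2+L\eta=-\frac m4 .
\]

Set $\ell=r/(3L)$, so that $\ell\le m/(12L)$. For $\theta\in[0,\ell]$, let $x_\theta=x\cos\theta+Z'\sin\theta$. Since $|\langle x,v_j\rangle|\le L$,
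\[
\mu_j+\langle x_\theta,v_j\rangle\le\mu_j+\langle x,v_j\rangle+\frac{L\theta^2}2+\langle Z',v_j\rangle\sin\theta .
\]
If $j\in S$, the right-hand side is at most
\[
f(x)+\frac{L\theta^2}{2}-\frac{m\theta}{8}\le f(x)-\frac{m\theta}{16}.
\]
If $j\notin S$, it is at most
\[
f(x)-r+\frac{5L\theta}{2}\le f(x)-\frac{L\theta}{2}\le f(x)-\frac{m\theta}{16}.
\]
Thus, with probability at least $q$,
\begin{equation}\label{eq:descent}
f(x_\theta)\le f_i(x_\theta)\le f(x)-\frac{m\theta}{16}\qquad\text{for all }\theta\in[0,\ell].
\end{equation}

\paragraph{Step 4: counting descents.}
We integrate \eqref{eq:descent} with respect to $x$ and apply Lemma~\ref{lem:rotation} with $\alpha=m/16$. This gives
\[
q\,\P(t<T\le t+\varepsilon,\ Z\in\mathcal G\setminus\mathcal C)\le\frac{16\,\varepsilon}{m\ell}=\frac{48L\,\varepsilon}{mr}.
\]
The proposition follows from \eqref{eq:good-prob} and \eqref{eq:q}. \hfill$\square$

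\subsection{Proof of Theorem \ref{thm:upper}}

Fix $k\ge1$, take the parameters \eqref{eq:parameters}, and set
\[
r=\Bigl(\frac{\eta}{C_1L^3}\Bigr)^2\Bigl(\frac\varepsilon n\Bigr)^{2/k}\le\frac m4 .
\]
Since $k+\log p\le L^2$, Proposition~\ref{prop:corner} shows that the corner contribution in \eqref{eq:decomposition} is at most $\varepsilon$. We have $\kappa kA\ge2$, and each of $L$, $1/m$ and $1/\eta$ is bounded by an absolute power of $\kappa kA$. Proposition~\ref{prop:regular} then gives
\begin{equation}\label{eq:general-k}
\P(t<T\le t+\varepsilon)\le\varepsilon\,(\kappa kA)^{Ck}\,(n/\varepsilon)^{2/k}.
\end{equation}
When $k=p$ the corner sets are empty. We may then take $r=m/4$, and \eqref{eq:general-k} holds without its last factor.

If $\varepsilon>1/(6\kappa)$, both assertions of the theorem are trivial, because $D^3\ge8\kappa$. Otherwise, \eqref{eq:H} also holds with $(t-2\varepsilon,2\kappa)$ in place of $(t,\kappa)$. Applying \eqref{eq:general-k} to the interval $(t-2\varepsilon,t+\varepsilon]$, we obtain
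\[
\P(|T-t|\le\varepsilon)\le\varepsilon\,(kD)^{Ck}\,(n/\varepsilon)^{2/k},
\]
again without the last factor if $k=p$. The choice $k=p$ proves \eqref{eq:upper2}.

For \eqref{eq:upper}, take $k=\bigl\lceil\sqrt{\log(n/\varepsilon)/\log D}\,\bigr\rceil$. Then $k\le2D$ and
\[
k\log D\le\log D+\sqrt{\log(n/\varepsilon)\log D},\qquad
\frac{\log(n/\varepsilon)}k\le\sqrt{\log(n/\varepsilon)\log D}.
\]
Substituting these bounds completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}

We build a set $R$ of density about $10^{-J}$, and attach to each of its points a cone that avoids $R$ outside a neighbourhood of its apex of size about $16^{-J}$. The rows of the matrix will be the equations of these cones.

\paragraph{Step 1: the set and the rows.}
Let $\delta=16^{-J}$ and $M=J+2$. Define
\[
R_j=\Bigl\{u\in[-M,M]:\ \dist(16^ju,\Z)\le\frac1{20}\Bigr\},\qquad
R=\Bigl[0,\frac1{20}\Bigr]\times R_1\times\dots\times R_J .
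\]
Coordinates in $\R^{J+1}$ are numbered from $0$ to $J$. Choose one point of $R$ in each cube of the grid $\delta\Z^{J+1}$ that meets $R$. The set $\mathcal N$ of chosen points has at most $(2M/\delta+2)^{J+1}\le e^{CJ^2}$ elements.

For $a\in\mathcal N$ and $1\le j\le J$, choose a sign $\sigma_j=\sigma_j(a)$ such that
\begin{equation}\label{eq:sign}
16^j\sigma_ja_j\in\Z+[0,0.05].
\end{equation}
For $y\in\R^{J+1}$, put $s=y_0-a_0$ and $z_j=\sigma_j(y_j-a_j)-s$, and define the affine functions
\[
h_{a,0}(y)=\sum_{j=1}^Jz_j-\frac s{10},\qquad h_{a,j}(y)=-z_j\quad(1\le j\le J).
\]
Let $h(y)=\min_{a\in\mathcal N}\max_{0\le j\le J}h_{a,j}(y)$.

\paragraph{Step 2: the function $h$ is almost constant on $R$.}
We claim that
\begin{equation}\label{eq:flat}
-\delta<h(y)\le3J\delta\qquad\text{for all }y\in R.
\end{equation}
Let $y\in R$. For a point $a\in\mathcal N$ in the same grid cube as $y$, we have $|s|\le\delta$ and $|z_j|\le2\delta$. This proves the upper bound.

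Suppose now that, for some $a\in\mathcal N$, all the $h_{a,j}(y)$ are at most $-\delta$. Then $0<z_j\le s/10$ for every $j$, and $s\ge10\delta$. Also $s\le1/20$, because $y_0$ and $a_0$ lie in $[0,1/20]$. The intervals $(16^{-j}/20,\,16^{1-j}/20]$, $1\le j\le J$, cover $(\delta/20,1/20]$. So there is $j$ with $16^js\in(0.05,0.8]$. For this $j$,
\[
16^j\sigma_j(y_j-a_j)=16^j(s+z_j)\in(0.05,0.88].
\]
By \eqref{eq:sign}, $16^j\sigma_jy_j\in\Z+(0.05,0.93]$. This contradicts $y_j\in R_j$, and \eqref{eq:flat} follows.

\paragraph{Step 3: the Gaussian matrix.}
Let $Y_0,\dots,Y_J,W$ be independent standard Gaussian variables, let $Y=(Y_0,\dots,Y_J)$, and set
\[
\widetilde X_{a,j}=W\,h_{a,j}(Y/W).
\]
Each $\widetilde X_{a,j}$ is a linear form in $(Y,W)$. One of its coefficients is $\pm1$, and the sum of their absolute values is at most $J(M+3)+1\le7J^2$. Its standard deviation therefore lies in $[1,7J^2]$. Let $X_{a,j}$ be $\widetilde X_{a,j}$ divided by its standard deviation. This normalization preserves signs and does not increase absolute values. By \eqref{eq:flat},
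\begin{equation}\label{eq:event}
|T|\le6J\delta\qquad\text{on the event }\{1\le W\le2,\ Y/W\in R\}.
\end{equation}

Let $B_a$ be the linear part of $y\mapsto(h_{a,j}(y))_{0\le j\le J}$. The identities
\[
y_0-a_0=s=-10\sum_{j=0}^Jh_{a,j}(y),\qquad y_j-a_j=\sigma_j\bigl(s-h_{a,j}(y)\bigr)
\]
show that $B_a$ is invertible, and that the entries of $B_a^{-1}$ are at most $11$ in absolute value. The covariance matrix of row $a$ of $\widetilde X$ is at least $B_aB_a^\top\succeq(22J)^{-2}I$. That of row $a$ of $X$ is thus at least $(154J^3)^{-2}I$. By case (b) of Section~\ref{sec:prelim}, condition \eqref{eq:H} holds with $t=0$ and $\kappa=CJ^2$.

\paragraph{Step 4: the probability of the event in \eqref{eq:event}.}
Fix $w\in[1,2]$ and $1\le j\le J$, and let $\rho=16^{-j}w$. Let $g$ be the standard Gaussian density multiplied by the indicator of $[-M,M]$. The total variation of $g$ is at most $1$, and $\int g\ge1-M^{-2}\ge1-1/(8J)$. Comparing Riemann sums with the integral gives
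\[
\rho\sum_{l\in\Z}g(u+l\rho)\ge1-\frac1{8J}-\rho\qquad\text{for every }u\in\R .
\]
Consequently,
\[
\P(Y_j/w\in R_j)\ge\int_{-\rho/20}^{\rho/20}\sum_{l\in\Z}g(u+l\rho)\,\mathrm du\ge\frac1{10}\Bigl(1-\fr1{8J}-2\cdot16^{-j}\Bigr).
\]
The product of these bounds over $j$ is at least $10^{-J}(1-1/8-2/15)\ge10^{-J}/2$. In addition, $\P(Y_0/w\in[0,1/20])\ge c$ and $\P(1\le W\le2)\ge c$. The event in \eqref{eq:event} therefore has probability at least $c\,10^{-J}$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:order}}

If $1/n\le\varepsilon\le1/2$, $p\le n$ and $\kappa\le\log n$, then $D\le C(\log n)^2$ and $\log(n/\varepsilon)\le2\log n$. If $\varepsilon>1/2$, the ratio \eqref{eq:ratio} is at most $2$. The upper bound thus follows from \eqref{eq:upper}.

For the lower bound, apply Theorem~\ref{thm:lower} with $J=\lfloor c_0\sqrt{\log n}\rfloor$. If the absolute constant $c_0$ is small enough, the matrix has at most $n$ rows and $\kappa\le\log n$. Repeating rows brings their number to $n$ without changing $T$. For large $n$, we have $\varepsilon=6J\cdot16^{-J}\ge1/n$, and
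\[
\varepsilon^{-1}\P(|T|\le\varepsilon)\ge\frac{c}{J}\Bigl(\frac85\Bigr)^J\ge\exp\bigl(c\sqrt{\log n}\bigr).
\]
This proves the corollary. \hfill$\square$

\section{Conclusion}\label{sec:conclusion}

For Gaussian matrices satisfying \eqref{eq:H} with $\kappa\le\log n$, $p\le n$ and $\varepsilon\ge1/n$, the worst-case anti-concentration factor of the min--max is $\exp((\log n)^{1/2+o(1)})$. It is smaller than every power of $n$ and larger than every power of $\log n$. Both bounds are governed by near-ties between about $\sqrt{\log n}$ columns of a row. The upper bound discards the near-ties of higher order, and the example places the optimal row near a tie of this order.

The theorems are stated for finitely many rows, but they transfer to a continuous parameter by discretization. If an inf--max $T'$ satisfies $\P(|T'-T|>\varepsilon)\le\varepsilon$ for a finite min--max $T$, then $\P(|T'-t|\le\varepsilon)\le\varepsilon+\P(|T-t|\le2\varepsilon)$. In this case $n$ plays the role of a covering number of the parameter set.

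Two questions are not answered here. The exponents in Corollary~\ref{cor:order} differ by a factor $\sqrt{\log\log n}$. Also, the example of Theorem~\ref{thm:lower} is located at the common mean of the entries, and its parameter $\kappa$ grows with $n$. We do not know whether a polylogarithmic bound holds in the smaller class of centered matrices at a fixed positive level.

\newpage
\appendix

\noindent{\LARGE\bf Supplementary material}

\section{Technical lemmas}

\subsection{Volume of an approximate subdifferential}

\begin{lemma}\label{lem:subgradient}
Let $F$ be a continuous convex function on a closed ball $B\subset\R^k$, and let $r,K>0$. Let $\Gamma$ be the set of pairs $(s,\xi)\in B\times\R^k$ such that $|s+\xi|\le K$ and
\[
F(s')\ge F(s)+\langle\xi,s'-s\rangle-r\qquad\text{for all }s'\in B.
\]
Then $\operatorname{vol}_{2k}(\Gamma)\le\omega_k^2\,(K\sqrt r)^k$.
\end{lemma}

\begin{proof}
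For $z\in\R^k$, let $s_z$ be the unique minimizer of $F(\cdot)+|\cdot-z|^2/2$ on $B$. Its optimality condition is
\[
F(s)\ge F(s_z)+\langle z-s_z,s-s_z\rangle,\qquad s\in B.
\]
Let $(s,\xi)\in\Gamma$ and $z=s+\xi$. Add this inequality to the one defining $\Gamma$, taken at $s'=s_z$. The result is $|s-s_z|^2\le r$. The map $(s,\xi)\mapsto(s,s+\xi)$ preserves volume, and it sends $\Gamma$ into
\[
\{(s,z):\ |z|\le K,\ |s-s_z|\le\sqrt r\}.
\]
By Fubini's theorem, this set has volume $\omega_k^2(K\sqrt r)^k$.
\end{proof}

\subsection{Descents along a Gaussian rotation}

\begin{lemma}\label{lem:rotation}
Let $f:\R^d\to\R$ be continuous, and let $Z_\theta=Z\cos\theta+Z'\sin\theta$, where $Z$ and $Z'$ are independent standard Gaussian vectors. For $t\in\R$ and $\varepsilon,\alpha,\ell>0$,
\[
\P\bigl(t<f(Z)\le t+\varepsilon,\ \ f(Z_\theta)\le f(Z)-\alpha\theta\ \text{ for all }\theta\in[0,\ell]\bigr)\le\frac{\varepsilon}{\alpha\ell}.
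\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the random set of $\tau\in[0,\ell]$ such that $t<f(Z_\tau)\le t+\varepsilon$ and $f(Z_{\tau+\theta})\le f(Z_\tau)-\alpha\theta$ for all $\theta\in[0,\ell]$. The process $(Z_\theta)$ is stationary, so the expected length of $\Theta$ is $\ell$ times the probability to be bounded. If $\tau<\tau'$ both belong to $\Theta$, then
\[
t<f(Z_{\tau'})\le t+\varepsilon-\alpha(\tau'-\tau).
\]
Hence $\Theta$ has diameter, and therefore length, at most $\varepsilon/\alpha$.
\end{proof}

\section{Proof of Corollary \ref{cor:clt}}

We use Lindeberg's method with the smooth min--max of \cite{BBC,PT}. Let $\varepsilon\in(0,1/6]$ and $\beta=\log(2np)/\varepsilon$, and set
\[
\Phi(z)=-\frac1\beta\log\sum_{i=1}^n\Bigl(\sum_{j=1}^pe^{\beta z_{ij}}\Bigr)^{-1}.
\]
Then $|\Phi(z)-T(z)|\le\varepsilon$.

For $l=1,2,3$, the $l$-th derivative of $u\mapsto\beta^{-1}\log\sum_je^{\beta u_j}$ in $l$ given directions is $\beta^{l-1}$ times their joint cumulant under the weights proportional to $e^{\beta u_j}$. As a multilinear form for the maximum norm $\|\cdot\|_\infty$, it thus has norm at most $C\beta^{l-1}$. By the chain rule, the same holds for $\Phi$.

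Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,t+\varepsilon]$ and to $0$ on $[t+2\varepsilon,\infty)$, with $|\psi^{(l)}|\le C\varepsilon^{-l}$ for $l\le3$. The third derivative of $\psi\circ\Phi$ has norm at most $C\varepsilon^{-3}\log^2(2np)$.

Replace the $\xi_l$ one at a time by independent centered Gaussian matrices $\zeta_l$ with the same covariances. The terms of order at most two in Taylor's formula cancel, and
\[
\E\|\xi_l\|_\infty^3+\E\|\zeta_l\|_\infty^3\le Cb^3\log^{3/2}(2np).
\]
It follows that
\[
\P(T(S)\le t)\le\E\psi(\Phi(S))\le\P(T(X)\le t+3\varepsilon)+\frac{Cb^3\log^{7/2}(2np)}{\varepsilon^3\sqrt N}.
\]
Exchanging the roles of $S$ and $X$, with $t-3\varepsilon$ in place of $t$, gives the matching lower bound. Therefore
\[
\bigl|\P(T(S)\le t)-\P(T(X)\le t)\bigr|\le\P(|T(X)-t|\le3\varepsilon)+\frac{Cb^3\log^{7/2}(2np)}{\varepsilon^3\sqrt N}.
\]

Take $\varepsilon=N^{-1/8}$, with $N$ large. The last term is at most $N^{-1/8+o(1)}$. In Theorem~\ref{thm:upper}, applied with $3\varepsilon$, we have $\log(n/\varepsilon)=O(\log N)$ and $\log D=o(\log N)$. The first term is thus also at most $N^{-1/8+o(1)}$. When $\mu=0$ and $t\ge t_0$, condition \eqref{eq:H} holds with $\kappa=\max(1,1/t_0)$, which gives the uniformity in $t$. \hfill$\square$

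\end{document}
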